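\documentclass[letterpaper,reqno,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper]{geometry}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem*{question*}{Question}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\In}{\textup{(In)}}
\newcommand{\Out}{\textup{(Out)}}

\title[How many points can be put in convex position?]{How many points can a projective transformation \\ always put in convex position?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C35, 52B35, 52C40, 52A35}

\begin{document}

\begin{abstract}
McMullen asked for the largest number $\nu(d)$ such that any $\nu(d)$ points in general position in $\RR^d$ can be sent by a projective transformation to the vertices of a convex polytope. In 1972 Larman proved that $\nu(d)\ge 2d+1$ and conjectured equality. The best upper bound for general $d$, which is $\lfloor 5d/2\rfloor$, dates from 2001. We prove that $\nu(d)\le\lfloor(12d+1)/5\rfloor$. This bound is sharp for $d=3$ and $d=4$, where the second case was previously settled with a computer. It does not decide Larman's conjecture for $d\ge5$. We construct the Gale transform of the configuration by gluing small matrices. The gain comes from one matrix with eight columns, whose properties are checked by hand.
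\end{abstract}

\maketitle

\section{Introduction}

A {\em projective transformation} of $\RR^d$ is a map $P(x)=(Ax+b)/\ell(x)$, where $A$ is a linear map, $b\in\RR^d$, and $\ell$ is an affine function. It is {\em permissible} for a finite set $X\subset\RR^d$ if $\ell$ does not vanish at any point of $X$. The function $\ell$ may take both signs on $X$, and then $P$ can turn interior points of $X$ into vertices of the convex hull. The set $X$ is in {\em general position} if no hyperplane contains $d+1$ of its points. The following question is known as McMullen's problem \cite{Larman}.

\begin{question*}
What is the largest integer $\nu(d)$ such that every set of $\nu(d)$ points in general position in $\RR^d$ is mapped onto the vertices of a convex polytope by some permissible projective transformation?
\end{question*}

Larman \cite{Larman} conjectured that $\nu(d)=2d+1$ for all $d\ge2$, and he proved this for $d=2,3$. The only other known case is $d=4$, in which Forge, Las Vergnas and Schuchert \cite{FLS} found the necessary ten points with a computer. For general $d$, the upper bounds of Larman and of Las Vergnas \cite{LasVergnas} were quadratic. A linear one was obtained by Ram\'irez Alfons\'in from Lawrence oriented matroids.

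\begin{theorem}[{\cite{Larman}, \cite{RA}}]\label{thm:known}
For $d\ge2$ we have $2d+1\le\nu(d)\le\lfloor 5d/2\rfloor$.
\end{theorem}

The upper bound is usually written as $\nu(d)<2d+\lceil(d+1)/2\rceil$. Later papers treat neighborly polytopes in place of arbitrary ones \cite{GL,HKM}, or allow some points to stay in the interior \cite{GMR}. To our knowledge the constant $5/2$ has not been lowered.

The Question also has a dual form. Let $\lambda(d)$ be the smallest integer such that any $\lambda(d)$ points in $\RR^d$ can be split into two parts whose convex hulls still meet after the removal of any one point. This is Radon's theorem with tolerance one. Larman showed that $\lambda$ and $\nu$ determine each other, and Theorem~\ref{thm:known} gives $5d/3+O(1)\le\lambda(d)\le2d+3$.

{\bf The main results.} We improve the leading constant in both forms of the problem.

\begin{theorem}\label{thm:main}
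Let $d\ge3$.
\begin{enumerate}
\item There are $\lceil(12d+2)/5\rceil$ points in general position in $\RR^d$ that no permissible projective transformation maps onto the vertices of a convex polytope. Thus
\[
\nu(d)\le\left\lfloor\frac{12d+1}{5}\right\rfloor .
\]
\item For Radon partitions with tolerance one,
\[
\lambda(d)\ge\left\lfloor\frac{12d+29}{7}\right\rfloor .
\]
\end{enumerate}
\end{theorem}

Part (1) is a new bound for $d=6$ and for every $d\ge8$. For $d=4$ it gives a proof of $\nu(4)=9$ that needs no computer. Here are some values.
\[
\begin{array}{c|cccccccccc}
d&3&4&5&6&7&8&9&10&14&100\\ \hline
\text{lower bound } 2d+1&7&9&11&13&15&17&19&21&29&201\\
\text{Theorem~\ref{thm:main}}&7&9&12&14&17&19&21&24&33&240\\
\lfloor 5d/2\rfloor&7&10&12&15&17&20&22&25&35&250
\end{array}
\]
We do not determine $\nu(d)$ for any $d\ge5$, and Larman's conjecture remains open in these dimensions.

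{\bf The method.} Association, or Gale duality, turns the Question into a search for a small subspace of $\RR^n$ that realizes every sign vector with at most one error. This translation goes back to Larman, and to Cordovil and da Silva \cite{CS} for oriented matroids. We build such a subspace from a chain of {\em segments}, and we realize a sign vector by following a path through the chain. Our paths are the {\em top travels} of \cite{RA}, and the rule by which two paths move in opposite directions is also taken from there. Segments of size two recover the constant $5/2$.

Longer segments are more economical, but they miss some sign vectors. We show that a single extra point repairs all the failures of a segment of size five. This step depends on the coordinates of the segment and not only on its oriented matroid. In the standard realization of a Lawrence oriented matroid, neighboring entries have very different orders of magnitude. We keep a few of them in the ratio $5:4$.

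{\bf Organization of the paper.} In \S~\ref{sec:signs} we recall association and explain how to glue matrices while keeping track of sign vectors. The chain of segments is defined in \S~\ref{sec:chain}, where Proposition~\ref{prop:chain} isolates the only way in which a segment can fail. In \S~\ref{sec:k=2} we observe that this never happens in size $k=2$. Size $k=5$ is treated in \S~\ref{sec:k=5}, and Theorem~\ref{thm:main} is deduced in \S~\ref{sec:all}.

\section{Sign vectors in the row space of a matrix}\label{sec:signs}

\subsection{Association}

A {\em sign vector} is an element $\sigma\in\{+,-\}^n$, and we identify $\pm$ with $\pm1$. A vector $w\in\RR^n$ {\em has sign vector} $\sigma$ if $\sigma_iw_i>0$ for all $i$.

\begin{definition}
A real matrix with $n$ columns is {\em covering} if every $\sigma\in\{+,-\}^n$ differs in at most one position from the sign vector of some element of its row space.
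\end{definition}

The columns of a matrix $Y$ and the columns of a matrix whose rows form a basis of $\ker Y$ are called {\em associated} configurations, see \cite[Chapter III]{DO}. The next lemma is the half of Larman's duality that we need.

\begin{lemma}\label{lem:gale}
If there is a covering $m\times n$ matrix with $2\le m\le n-2$, then there are $n$ points in general position in $\RR^{n-m-1}$ that no permissible projective transformation maps onto the vertices of a convex polytope. Consequently $\nu(n-m-1)<n$. Moreover, $\lambda(m-1)>n$.
\end{lemma}

\begin{proof}
Being covering is an open condition, so we may take a covering matrix $Y$ whose maximal minors are all nonzero. Multiplying columns by nonzero scalars preserves both properties. Both the kernel and the row space of $Y$ contain vectors without zero entries.

Put $d=n-m-1$, and scale the columns so that $(1,\dots,1)\in\ker Y$. Then $\ker Y$ is the row space of a matrix with columns $(x_i,1)$, where $x_i\in\RR^d$. Its maximal minors are nonzero, since up to sign and a common factor they are the complementary minors of $Y$. So the points $x_i$ are in general position. Let $P(x)=(Ax+b)/\ell(x)$ be permissible for them. Choose $w$ in the row space of $Y$ such that the numbers $\mu_i=w_i\ell(x_i)$ are positive with at most one exception. From $\sum w_i=0$ and $\sum w_ix_i=0$ we get
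\[
\sum\mu_i=0\qquad\text{and}\qquad\sum\mu_iP(x_i)=0 .
\]
Hence exactly one $\mu_j$ is negative, and $P(x_j)$ is a convex combination of the other $P(x_i)$.

For the last statement, scale the columns so that $(1,\dots,1)$ lies in the row space. After row operations the columns are $(y_i,1)$ with $y_i\in\RR^{m-1}$. For every partition of these points into two parts, the covering property gives an affine function that strictly separates the parts once a suitable point is removed.
\end{proof}

\subsection{States and gluing}

We work with matrices whose rows are of two kinds. The {\em ordinary} rows are indexed by a fixed finite interval of integers, and there may be further {\em private} rows. We call such a matrix a {\em block}.

A {\em state} is a pair $(a,s)$, where $a$ is an ordinary row and $s$ is a sign. We write $(a,s)\le(b,s')$ if $a<b$ or if the two states are equal.

\begin{definition}
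Let $\sigma$ be a sign vector on the columns of a block. We write $(a,s)\xrightarrow{\sigma}(b,s')$, and call this an {\em arrow}, if $a\le b$ and some linear combination of the rows $a,\dots,b$ and the private rows has sign vector $\sigma$, with coefficients satisfying $sc_a>0$ and $s'c_b>0$.
\end{definition}

Adding a small multiple of an earlier or a later row does not change a sign vector. Therefore
\begin{align}\label{eq:monotone}
\alpha'\le\alpha,\quad\alpha\xrightarrow{\sigma}\beta,\quad\beta\le\beta'
\qquad\Longrightarrow\qquad\alpha'\xrightarrow{\sigma}\beta' .
\end{align}

To {\em glue} blocks $B_1,\dots,B_N$ with parameter $T>0$, multiply the ordinary row $a$ of $B_j$ by $T^{aj}$ and put the blocks side by side. Each private row is extended by zeros outside its own block. The following lemma is a block version of the usual realization of a union of oriented matroids \cite{LW}, \cite[\S 8.2]{BLSWZ}.

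\begin{lemma}\label{lem:glue}
For all large $T$ the following holds. If $\alpha_{j-1}\xrightarrow{\sigma^j}\alpha_j$ in $B_j$ for $j=1,\dots,N$, then $\alpha_0\xrightarrow{\sigma}\alpha_N$ in the glued block, where $\sigma=(\sigma^1,\dots,\sigma^N)$.
\end{lemma}

\begin{proof}
There are finitely many states and sign vectors, so we may fix them. Let $a_j$ be the row of $\alpha_j$, and choose a linear combination for each arrow. Two consecutive combinations give row $a_j$ coefficients of the same sign. After scaling the combinations by positive numbers, one after the other, we may assume that these coefficients are equal. We obtain well-defined numbers $c_a$ for $a_0\le a\le a_N$.

Define $f(a_0)=0$ and $f(a+1)-f(a)=j$ for $a_{j-1}\le a<a_j$. In the glued block, give row $a$ the coefficient $c_aT^{-f(a)}$. On the columns of $B_j$ this amounts to using row $a$ of $B_j$ with coefficient $c_aT^{aj-f(a)}$. The exponent $aj-f(a)$ increases strictly until $a=a_{j-1}$, has a constant value $M_j$ for $a_{j-1}\le a\le a_j$, and decreases strictly afterwards. Multiply the chosen coefficients of the private rows of $B_j$ by $T^{M_j}$. The resulting vector, restricted to the columns of $B_j$ and divided by $T^{M_j}$, tends to the $j$th chosen combination as $T\to\infty$.
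\end{proof}

\subsection{Paths}

From now on the ordinary entries of a column are either all nonzero or all zero. In the second case the column is called {\em extra}.

Fix a sign vector $\sigma$. The {\em successor} of a state $(a,s)$ in a column $i$ that is not extra is defined as follows. If $s$ times the entry in row $a$ has sign $\sigma_i$, the successor is $(a,s)$. Otherwise it is $(a+1,s')$, where $s'$ times the entry in row $a+1$ has sign $\sigma_i$. A {\em path} for $\sigma$ starts in some state and takes successors from left to right, ignoring the extra columns.

States never decrease along a path. Also, if $\alpha\le\beta$, then the successor of $\alpha$ is $\le$ the successor of $\beta$. Indeed, its row is not larger, and a successor is determined by its row.

\begin{definition}
A block is {\em faithful} if $\alpha\xrightarrow{\sigma}\beta$ whenever a path for $\sigma$ crosses the block from $\alpha$ to $\beta$.
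\end{definition}

By Lemma~\ref{lem:glue}, gluing faithful blocks with large $T$ gives a faithful block. Multiplying rows or columns by positive numbers changes neither paths nor arrows.

\begin{lemma}\label{lem:minors}
Suppose that a block has no zero entries and no private rows, and that every minor on consecutive rows has the same sign as the product of its diagonal entries. Then the block is faithful. In particular, a single column without zero entries is faithful.
\end{lemma}

\begin{proof}
Consider a path that starts in row $a$ and changes row in the columns $i_1<\dots<i_h$. The case $h=0$ is clear. The hypothesis is unaffected by changing signs of rows and columns, so we may assume that $\sigma$ is all $+$ and that every state of the path has sign $+$. Then the entry $(a+l-1,i_l)$ is negative and the entry $(a+l,i_l)$ is positive. If a column $i\notin\{i_1,\dots,i_h\}$ has exactly $l$ of these columns to its left, then the entry $(a+l,i)$ is positive.

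Let $w_i$ be the determinant with rows $a,\dots,a+h$ and columns $i,i_1,\dots,i_h$, in this order. Expansion along the first column writes $w$ as a combination of these rows. By the hypothesis, the coefficient of row $a$ is positive, and that of row $a+h$ has sign $(-1)^h(-1)^h=+1$. For $i$ and $l$ as above, sorting the columns contributes $(-1)^l$, and the sorted minor has $l$ negative diagonal entries. So $w_i>0$. Finally, $w$ vanishes in the columns $i_1,\dots,i_h$, and the rows $a+1,\dots,a+h$ are independent on these columns. Adding a small combination of these rows makes all entries of $w$ positive.
\end{proof}

\section{A chain of segments}\label{sec:chain}

A {\em segment of size} $k\ge2$ consists of $2k+1$ consecutive columns, numbered $-1,0,\dots,2k-1$, and of $k+1$ rows, one attached to each odd column. Put several segments one after another, and order all rows by the columns to which they are attached. Then discard the very first and the very last column, together with their two rows. Define a sign matrix $S$ by the following rule:
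\begin{center}
{\em a row is $+$ up to and including its own column, and alternates from there on.}
\end{center}
A {\em realization} of the chain is a sequence of faithful blocks whose ordinary entries, outside the extra columns, have the sign matrix $S$. We want the glued realization to be covering.

Fix a realization and a sign vector $\sigma$ on all its columns. To make successors always defined, we append infinitely many {\em fictitious} rows to $S$, with all entries $+$. They are used only to describe paths.

\subsection{Heights}

When we work in a given segment, we number all rows by consecutive odd integers, in such a way that the row attached to column $r$ of this segment has number $r$. Then row $r$ changes sign between column $i$ and the next column exactly when $r\le i$.

At column $i$, a path for $\sigma$ is in a state of the form $(r,\sigma_iS_{r,i})$. We call this the state of {\em height} $r-i$. Heights are odd at even columns and even at odd columns. Label the step from column $i$ to the next column of $S$ by $U$ if $\sigma$ changes sign, and by $D$ if it does not. The path stays in its row exactly when the row and $\sigma$ either both change sign or both keep it. So within a segment the height changes as follows.
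\begin{align}\label{eq:steps}
\begin{array}{c|cc}
&U&D\\ \hline
\text{height}\ge1&+1&-1\\
\text{height}\le0&-1&+1
\end{array}
\end{align}
In the step from a segment of size $k$ to the next segment, one must subtract a further $1$. The reason is that row numbers drop by $2k+2$, while column numbers drop by $2k+1$.

The {\em main path} is the path for $\sigma$ that starts in the state $(1,\sigma_0)$ of the first segment. Its height at column $i$ is denoted by $z(i)$.

\subsection{Attainable states}

A {\em route} starts in one of the two states of the first row, crosses some initial blocks (possibly none) by arrows, and continues as a path. It may use a sign vector other than $\sigma$. Its {\em errors} are the columns crossed so far in which this vector differs from $\sigma$. Since the blocks are faithful, a path that crosses a whole block without entering a fictitious row can be replaced by an arrow, with no new error.

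A state $\alpha$ is {\em attainable at column} $i$ if some route with at most one error is in a state $\le\alpha$ at that column. A height is attainable if the state of that height is. Any state above an attainable one is attainable, and the successor for $\sigma$ of an attainable state is attainable at the next column. We use two further rules.

{\em Skipping.} If a route without errors is in the state $\alpha$ just before column $i$, then $\alpha$ is attainable at $i$. To see this, choose the sign in column $i$ so that the route stays in $\alpha$.

{\em Mirroring.} Suppose that $z(i)\ge1$ and that a height $c-z(i)\le0$ is attainable at $i$. By \eqref{eq:steps}, the height $c-z$ is attainable at the next column if this lies in the same segment. If it lies in the next segment, the height $c-2-z$ is attainable there.

For a segment of size $k$ put $e=2k-2$, and consider the following two conditions.
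\begin{itemize}
\item[\In] At column $0$, one of the following holds: $z(0)\le-1$; or $z(0)\ge1$ and the height $-z(0)$ is attainable; or $z(0)=1$ and both states of row $1$ are attainable.
\item[\Out] At column $e$, one of the following holds: $z(e)\le-1$; or $z(e)\ge3$ and the height $2-z(e)$ is attainable; or $z(e)=1$ and a state of row $e-1$ is attainable.
\end{itemize}

\begin{definition}\label{def:exceptional}
A segment is {\em exceptional of type} $(p,q)$, for even integers $0\le p<q\le e$, if the following hold.
\begin{enumerate}
\item We have $z\ge1$ on $[p,e]$, and $p$ and $q$ are the first and the last column of $[p,e]$ with $z=1$.
\item No two columns of $[p,e]$ with $z=1$ are at distance two.
\item Either $p>0$ and $z(p-1)=0$, or $p=0$ and both states of row $1$ are attainable at column $0$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:chain}
\leavevmode
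\begin{enumerate}
\item The first segment satisfies \In.
\item A segment that satisfies \In\ and is not exceptional satisfies \Out.
\item If a segment satisfies \Out, then the next one satisfies \In.
\item If the last segment satisfies \Out, then $\sigma$ differs in at most one position from the sign vector of an element in the row space of the glued realization, for large $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Here $z(0)=1$. We may start in either state of row $1$ and skip column $0$.

(2) We may assume that $z(e)\ge1$. Note that \Out\ holds as soon as the height $-z(e)$ is attainable at $e$. Let $p\ge0$ be minimal such that $z\ge1$ on $[p,e]$.

Suppose that $p=0$. If the height $-z(0)$ is attainable, then mirroring gives $-z(e)$ and we are done. Otherwise \In\ says that $z(0)=1$ and that both states of row $1$ are attainable. If instead $p>0$, then $z(p-1)=0$ and $z(p)=1$, and skipping column $p$ makes a state of row $p-1$ attainable at $p$. So in both cases we may assume that $z(p)=1$ and that both states of row $p+1$ are attainable at $p$. Let $q$ be the last column of $[p,e]$ with $z=1$.

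If $q=p=e$, then $p>0$, and we have just seen that \Out\ holds. Suppose that $q=p<e$. One of the two states of row $p+1$ is its own successor in column $p+1$. Hence the height $0=2-z(p+1)$ is attainable there. Since $z\ge2$ on $[p+1,e]$, mirroring gives $2-z(e)$ at column $e$, and \Out\ holds.

Suppose finally that $q>p$. As the segment is not exceptional, there is a column $j$ with $p<j<e$ and $z(j-1)=z(j+1)=1$. Then $z(j)=2$, the two steps are $UD$, and $\sigma_{j+1}=-\sigma_{j-1}$. At column $j-1$ the main path is in the state $(j,\sigma_{j-1})$. Skip column $j$. Since $S_{j,j+1}=-1$, this state is its own successor in column $j+1$, where it has height $-1=-z(j+1)$. Mirroring gives $-z(e)$.

(3) At column $e+1$, either $z\le0$ or the height $2-z$ is attainable. This follows from \eqref{eq:steps} in the first case of \Out, and from mirroring in the second. In the third case $z(e+1)\in\{0,2\}$, and the successor of a state of row $e-1$ has height at most $0$.

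Therefore, at column $-1$ of the next segment, either $z\le0$, or $z\ge2$ and the height $-z$ is attainable. In the second case mirroring gives \In. In the first case either $z(0)\le-1$, or $z(-1)=0$ and $z(0)=1$. If the latter holds, skipping column $0$ makes a state of row $-1$ attainable, and hence both states of row $1$.

(4) In each case of \Out, a route with at most one error reaches the last column in a row numbered at most $e-1$. This row is not fictitious, so the route never enters a fictitious row. It can therefore be replaced by a chain of arrows, one for each block, and Lemma~\ref{lem:glue} applies.
\end{proof}

\section{$k=2$}\label{sec:k=2}

\begin{proposition}\label{prop:k=2}
In any realization, a segment of size two that satisfies \In\ also satisfies \Out.
\end{proposition}

\begin{proof}
An exceptional segment has $e\ge q\ge p+4$, whereas here $e=2$. Apply Proposition~\ref{prop:chain}(2).
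\end{proof}

\begin{remark}
A chain of $g\ge2$ segments of size two, realized by single columns, gives a covering matrix with $3g-2$ rows and $5g-2$ columns. By Lemma~\ref{lem:gale} we get $\nu(2g-1)\le5g-3$, which is the upper bound of Theorem~\ref{thm:known} for odd $d$. In general a segment of size $k$ contributes $2k+1$ points and $k$ dimensions. But from $k=3$ on, the heights $1,2,3,2,1$ can make it exceptional.
\end{remark}

\section{$k=5$}\label{sec:k=5}

We now treat a segment of size five at the cost of one extra column. It will contribute twelve points and five dimensions.

\begin{theorem}\label{thm:k=5}
The columns $1,\dots,7$ of a segment of size five can be realized by a faithful block $E$ with one extra column and one private row, such that \In\ implies \Out\ for this segment in every realization that contains $E$.
\end{theorem}

\subsection{The block $E$}

Put $\rho=\sqrt5/2$. For $j=2,4,6$, let $B_j$ be the block on the columns $\{1,2,3\}$, $\{4\}$, $\{5,6,7\}$ respectively, with the entry
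\[
S_{r,i}\,\rho^{(r-j)(i-j)}
\]
in row $r$ and column $i$. The block $B_4$ is a single column, so it is faithful. For $j=2,6$, row $r$ of $B_j$ is a nonzero multiple of $(1,\xi_r,\xi_r^2)$, where $\xi_r=-\rho^{r-j}$ for $r<j$ and $\xi_r=\rho^{r-j}$ for $r>j$. The absolute values $|\xi_r|$ increase with $r$. If $0<|\xi|<|\eta|<|\zeta|$, then the minors
\[
\eta-\xi,\qquad\eta^2-\xi^2,\qquad\xi\eta(\eta-\xi),\qquad(\eta-\xi)(\zeta-\xi)(\zeta-\eta)
\]
have the signs of the diagonal products $\eta$, $\eta^2$, $\xi\eta^2$ and $\eta\zeta^2$. By Lemma~\ref{lem:minors}, $B_2$ and $B_6$ are faithful as well.

Multiply row $r$ of $B_j$ by $T^{(1-(r-j)^2)/8}$, and put the three blocks side by side. With $r=2a+1$ and $j=2j'$, the exponent is $aj'$ plus a function of $a$ plus a function of $j'$. Up to positive scalings of rows and columns, this is the gluing of Lemma~\ref{lem:glue}. The result is therefore faithful for large $T$. Multiply its odd columns by $\sqrt{20}$. Finally, add an extra column $*$ and the private row
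\[
(-18,\ 21,\ 0,\ -1,\ 0,\ 21,\ 18\mid 1).
\]
This defines $E$. It is still faithful, because a small multiple of the private row gives the extra column either sign.

As $T\to\infty$, only the rows $j-1$ and $j+1$ of $B_j$ survive. So the rows $1,3,5,7$ and the private row of $E$ tend to the rows of
\begin{align}\label{eq:limit}
E_\infty=\left(\begin{array}{rrrrrrr|r}
5&-1&4&0&0&0&0&0\\
4&1&5&-1&0&0&0&0\\
0&0&0&1&5&-1&4&0\\
0&0&0&0&4&1&5&0\\ \hline
-18&21&0&-1&0&21&18&1
\end{array}\right).
\end{align}
We will use finitely many vectors
\[
(w_1,\dots,w_7\mid t)=(c_1,c_3,c_5,c_7,t)\,E_\infty,
\]
none of which has a zero entry. Fix $T$ so large that the same combinations of the rows of $E$ have the same sign vectors. Each of them then gives an arrow in $E$, from the row and sign of the first nonzero $c_r$ to the row and sign of the last.

\subsection{The exceptional segments}

Suppose that the segment is exceptional of type $(p,q)$. Here $e=8$, so $p\le4\le q$. Define two states
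\[
\alpha=\begin{cases}(1,-\sigma_1)&\text{if }p=0,\\(p-1,\sigma_{p-1})&\text{if }p=2,4,\end{cases}
\qquad\qquad
\beta=\begin{cases}(7,-\sigma_7)&\text{if }q=8,\\(q+1,\sigma_{q+1})&\text{if }q=4,6.\end{cases}
\]

\begin{lemma}\label{lem:ends}
At column $0$ the main path is in a state $\le\alpha$. If $\beta$ is attainable at column $7$, then \Out\ holds.
\end{lemma}

\begin{proof}
If $p=0$, the main path is in the state $(1,\sigma_0)$ at column $0$. The next step is $U$, so this state is $\alpha$. If $p>0$, then $\alpha$ is the state of the main path at column $p-1$, and states do not decrease along a path.

If $q=8$, the step from column $7$ to column $8$ is $D$, so $\sigma_8=\sigma_7$. Since $S_{7,8}=-1$, the state $\beta$ is its own successor in column $8$, which gives \Out. If $q<8$, then $\beta$ is the state of height $0$ at column $q+1$, and $z\ge2$ on $[q+1,8]$. By \eqref{eq:steps}, the path that continues from this state has height $2-z$ on $[q+1,8]$. Its state at column $7$ is $\ge\beta$ and is therefore attainable. Hence so is its state at column $8$.
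\end{proof}

Replacing $\sigma$ by $-\sigma$ only reverses the signs of all states, so we may assume that $\sigma_2=+$.

\begin{lemma}\label{lem:cases}
Table~\ref{tab:cases} lists all possibilities for the type and for the six steps from column $1$ to column $7$, together with the resulting signs and states.
\end{lemma}

\begin{table}[ht]
\[
\begin{array}{c|c|l|ccccccc|c|c}
\text{case}&(p,q)&\text{steps}&\sigma_1&\sigma_2&\sigma_3&\sigma_4&\sigma_5&\sigma_6&\sigma_7&\alpha&\beta\\ \hline
1&(0,4)&UDDUUU&-&+&+&+&-&+&-&(1,+)&(5,-)\\
2&(0,4)&UDDUUD&-&+&+&+&-&+&+&(1,+)&(5,-)\\
3&(4,8)&DDDUUD&+&+&+&+&-&+&+&(3,+)&(7,-)\\
4&(4,8)&UDDUUD&-&+&+&+&-&+&+&(3,+)&(7,-)\\
5&(2,6)&DUUDDU&+&+&-&+&+&+&-&(1,+)&(7,-)\\
6&(0,8)&UDDUUD&-&+&+&+&-&+&+&(1,+)&(7,-)\\
7&(0,8)&UUUDDD&-&+&-&+&+&+&+&(1,+)&(7,-)\\
8&(0,8)&U\,W\,W'\,D&-&+&\pm&-&\pm&+&+&(1,+)&(7,-)\\ \hline
9&(0,6)&UUDDDU&-&+&-&-&-&-&+&(1,+)&(7,+)\\
10&(0,6)&UDUDDU&-&+&+&-&-&-&+&(1,+)&(7,+)\\
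11&(2,8)&DUUUDD&+&+&-&+&-&-&-&(1,+)&(7,+)\\
12&(2,8)&DUUDUD&+&+&-&+&+&-&-&(1,+)&(7,+)
\end{array}
\]
\caption{Exceptional segments of size five. In case 8, each of $W$ and $W'$ is $UD$ or $DU$, and the signs $\sigma_3$ and $\sigma_5$ are independent.}\label{tab:cases}
\end{table}

\begin{proof}
From column $p$ on, $U$ raises the height and $D$ lowers it. By Definition~\ref{def:exceptional}, every column of $[p,8]$ at distance one from $p$ or $q$ has height $2$, and every column of $[p,8]$ at distance two from $p$ or $q$ has height $3$.

It follows that the steps from $p$ to $q$ are $UUDD$ if $q-p=4$, and that they are $UU\,UD\,DD$ or $UU\,DU\,DD$ if $q-p=6$. If $q-p=8$, they are $UU$, then two $U$'s and two $D$'s in any order, then $DD$. After column $q=6$ comes $U$. After column $q=4$ come $UU$ and one arbitrary step.

If $p>0$, the step from height $0$ to height $1$ that ends in column $p$ is $D$. By \eqref{eq:steps}, every step into height $0$ is also $D$. So for $p=2$ the first step is $D$, and for $p=4$ the first three steps are an arbitrary one followed by $DD$.
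\end{proof}

\subsection{The proof of Theorem~\ref{thm:k=5}}

By Proposition~\ref{prop:chain}(2) we may assume that the segment is exceptional, so that we are in one of the cases of Table~\ref{tab:cases}. We cross $E$ with the combinations in Table~\ref{tab:vectors}, which can be checked directly from \eqref{eq:limit}.

\begin{table}[ht]
\small
\[
\begin{array}{c|c|r|l|c}
\text{case}&(c_1,c_3,c_5,c_7)&t&(w_1,\dots,w_7)&\text{error}\\ \hline
1&(9,-7,-5,0)&1&(-1,\,5,\,1,\,1,\,-25,\,26,\,-2)&*\\
2,\,6&(4,-3,-1,0)&1&(-10,\,14,\,1,\,1,\,-5,\,22,\,14)&*\\
3&(0,5,7,-9)&1&(2,\,26,\,25,\,1,\,-1,\,5,\,1)&*\\
4&(0,1,3,-4)&1&(-14,\,22,\,5,\,1,\,-1,\,14,\,10)&*\\
5&(11,-9,9,-11)&1&(1,\,1,\,-1,\,17,\,1,\,1,\,-1)&*\\
7&(0,-1,1,0)&1&(-22,\,20,\,-5,\,1,\,5,\,20,\,22)&*\\
8&(0,\sigma_3,\sigma_5,0)&3&(4\sigma_3-54,\,63+\sigma_3,\,5\sigma_3,\,\sigma_5-\sigma_3-3,\,5\sigma_5,\,63-\sigma_5,\,54+4\sigma_5)&*\\ \hline
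9,\,10&(0,\sigma_3,-1,0)&3&(4\sigma_3-54,\,63+\sigma_3,\,5\sigma_3,\,-4-\sigma_3,\,-5,\,64,\,50)&6\\
9&(0,-5,-9,11)&-1&(-2,\,-26,\,-25,\,-3,\,-1,\,-1,\,1)&2\\
11,\,12&(0,-1,\sigma_5,0)&-3&(50,\,-64,\,-5,\,4+\sigma_5,\,5\sigma_5,\,-63-\sigma_5,\,4\sigma_5-54)&2\\
11&(11,-9,-5,0)&1&(1,\,1,\,-1,\,3,\,-25,\,26,\,-2)&6\\ \hline
10&(-12,10,-9,11)&-1&(-2,\,1,\,2,\,-18,\,-1,\,-1,\,1)&0\\
12&(11,-9,10,-12)&1&(1,\,1,\,-1,\,18,\,2,\,-1,\,-2)&8
\end{array}
\]
\caption{Combinations of the rows of $E_\infty$. The last entry of each line is the only column in which the route can have an error, except that the error marked $0$ may occur at or before column $0$.}\label{tab:vectors}
\end{table}

In cases 1--8, the listed vector agrees with $\sigma$ in the columns $1,\dots,7$. Whatever $\sigma_*$ is, the only possible error is in the extra column. In each of these lines, the first nonzero $c_r$ gives a state $\ge\alpha$ and the last gives a state $\le\beta$. By \eqref{eq:monotone} and Lemma~\ref{lem:ends}, we can follow the main path to column $0$ and then cross $E$ by an arrow that ends in $\beta$. So $\beta$ is attainable at column $7$, and \Out\ holds.

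Each of the cases 9--12 occurs in two lines of the table, once with $t>0$ and once with $t<0$. Choose the line in which $t$ has the sign $\sigma_*$. In the four middle lines, the vector disagrees with $\sigma$ only in the indicated column. The first and last nonzero coefficients again give states $\ge\alpha$ and $\le\beta$, so we conclude as before.

In the last two lines, the vector agrees with $\sigma$ in all eight columns. In case 10 with $\sigma_*=-$, it gives an arrow from $(1,-)$ to $\beta=(7,+)$. Here $p=0$, so $(1,-)$ is attainable at column $0$ by Definition~\ref{def:exceptional}. Hence $\beta$ is attainable at column $7$, and \Out\ holds. In case 12 with $\sigma_*=+$, it gives an arrow from $\alpha=(1,+)$ to $(7,-)$. Together with the main path, this is a route without errors. Skipping column $8$ makes a state of row $7$ attainable there, and $z(8)=1$, so \Out\ holds. \qed

\begin{remark}
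The standard realization of a Lawrence oriented matroid would not serve in place of $B_2$ and $B_6$. Replace $(5,-1,4)$ and $(4,1,5)$ in \eqref{eq:limit} by $(1,-1,\theta)$ and $(\theta,1,1)$ with $0<\theta<1$, and replace $18$ by any $\mu>0$. A solution of case 1 with $c_7=0$ and $t=1$ needs
\[
c_3<c_5<-\mu/\theta\qquad\text{and}\qquad-c_3/\theta<c_1<\mu-\theta c_3 .
\]
These inequalities give $(1-\theta^2)|c_3|<\theta\mu<\theta^2|c_3|$, and so $\theta^2>1/2$. Gluing single columns corresponds to $\theta\to0$, while our choice is $\theta=4/5$.
\end{remark}

\section{Chains with $k=2$ and $k=5$}\label{sec:all}

\begin{theorem}\label{thm:covering}
For every $d\ge3$ there is a covering matrix with $n=\lceil(12d+2)/5\rceil$ columns and $n-d-1$ rows.
\end{theorem}

\begin{proof}
Write $d+1=5u+2v$ with $u\ge0$ and $0\le v\le4$. This is possible for $d+1=4,\dots,8$, and hence for all $d\ge3$. Form a chain with $u$ segments of size five and $v$ segments of size two, in any order. Realize it by the block $E$ in every segment of size five, and by single columns everywhere else.

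Let $\sigma$ be any sign vector. By Proposition~\ref{prop:k=2} and Theorem~\ref{thm:k=5}, \In\ implies \Out\ in every segment. By parts (1) and (3) of Proposition~\ref{prop:chain}, the last segment satisfies \Out. Part (4) now shows that the glued realization is covering when the gluing parameter is large.

Counting the extra columns and the private rows, the matrix has
\[
n=12u+5v-2\ \text{ columns}\qquad\text{and}\qquad m=7u+3v-2\ \text{ rows}.
\]
Thus $n-m=d+1$. Moreover $5n=12d+2+v$, and so $n=\lceil(12d+2)/5\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Theorem~\ref{thm:covering} and Lemma~\ref{lem:gale}.

For part (2), put $n=\lfloor(12d+22)/7\rfloor$ and $d'=n-d-2$. Since $d\ge3$ we have $d'\ge3$. The inequality $7n\le12d+22$ is equivalent to $5n\ge12d'+2$, so the matrix of Theorem~\ref{thm:covering} for $d'$ has at most $n$ columns. Its direct sum with an identity matrix of the right size is a covering matrix with $n$ columns and $n-d'-1=d+1$ rows. By Lemma~\ref{lem:gale}, $\lambda(d)\ge n+1=\lfloor(12d+29)/7\rfloor$.
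\end{proof}

\begin{remark}
The points in Theorem~\ref{thm:main}(1) define a uniform oriented matroid of rank $d+1$, every acyclic reorientation of which has an interior element. So the same bound holds for the oriented matroid version of the Question \cite{CS}. Dually, there is a simple arrangement of $\lceil(12d+2)/5\rceil$ hyperplanes in real projective $d$-space in which no cell has a facet on every hyperplane.
\end{remark}

\end{document}
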